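# Static scalar hairy black holes without spherical symmetry in asymptotically flat spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Einstein gravity with one real scalar field and a false-vacuum potential has static, asymptotically flat black holes that are not spherical. For each $k\ge1$ and every sufficiently large mass $M$ there is a solution whose regular horizon carries $k$ lumps of hair, each close to a Coleman–De Luccia bounce. For $k\ge3$ its spatial isometry group is finite. The horizon area is $16\pi M^2-4kB+o(1)$, where $B$ is the bounce action, so the number of black holes of mass $M$ tends to infinity with $M$. The backreaction of the hair is not assumed small. The theorem covers the quartic potential of Nucamendi and Salgado at the parameters they studied numerically and, for small field amplitude, every nonminimal coupling.

---

Israel showed in 1967 that a static vacuum black hole is spherical and is fixed by its mass [1]. This became the model for the no-hair conjecture [2]. A scalar field with a nonnegative potential adds no spherical solutions [3]. Nucamendi and Salgado [4] found numerically that a potential which turns negative beyond a barrier does. Their black holes are spherical, heavier than the Schwarzschild hole of equal area, and radially unstable. They have since been explored in more detail [5] and related to the failure of the positive energy theorem [6]. Closed-form spherical examples exist for specially designed potentials [7].

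Less is known about the symmetry statement in Israel's theorem. Static black holes with only discrete symmetries have been obtained, perturbatively or numerically, with the help of gauge fields [8]. For scalars alone, Kleihaus, Kunz, Radu and Subagyo [9] computed axisymmetric black holes using a complex field with a winding number, and conjectured that solutions with only crystal-like symmetry exist. Herdeiro and Radu computed axisymmetric solutions with an odd-parity field [10]. On a fixed Schwarzschild background, large spherical configurations have nonspherical negative modes [11], and Gorbunov, Levkov and Maslov recently found aspherical static critical bubbles [12]. We know of no existence proof for a nonspherical static, asymptotically flat black hole supported by a single scalar with a prescribed potential. Nor do we know of a numerical example with a finite isometry group.

Here we prove that such black holes exist, in unbounded number, in the theory of Ref. [4]. We start from an observation of Brown and Weinberg [14]: if the rotations of one plane are read as Euclidean time translations, an $O(4)$ bounce [13] describes a static bubble centered on a horizon. We attach $k$ bounces to the horizon of a large Schwarzschild black hole and correct the result to an exact solution. The gluing scheme is of a kind familiar from concentration problems and Einstein metrics [16]. The main work is to invert the linearized equations at finite gravitational coupling, without assuming that the bounce is nondegenerate.

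***Einstein-scalar field equations and Lagrangian.***— With $G=c=1$ and scalar curvature $\mathsf R$, the theory is

$$\mathcal L=\sqrt{-g}\left[\frac{\mathsf R}{16\pi}+\xi\phi^2\mathsf R-\frac12(\nabla\phi)^2-V(\phi)\right].$$

Where $\Omega=1+16\pi\xi\phi^2$ is positive, we multiply the metric by $\Omega$ and set

$$U=\frac{8\pi V}{\Omega^2},\qquad \left(\frac{d\varphi}{d\phi}\right)^2=\frac{8\pi}{\Omega}+\frac32\left(\frac{\Omega'}{\Omega}\right)^2,\qquad \varphi(0)=0 .$$

From now on $g$ is this Einstein-frame metric. The field equations are $\mathcal E=(\mathcal E_1,\mathcal E_2)=0$, where

$$\mathcal E_1=\mathrm{Ric}-d\varphi\otimes d\varphi-U(\varphi)g,\qquad \mathcal E_2=\Delta\varphi-U'(\varphi).$$

With $\beta(T)=\operatorname{div}T-\frac12d\operatorname{tr}T$, the Bianchi identity reads

$$\beta(\mathcal E_1)+\mathcal E_2\,d\varphi=0. \tag{1}$$

We take $U$ smooth and assume the following.

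**(H1)** $U(0)=U'(0)=0$ and $U''(0)=\mu^2>0$. For some $0<\varphi_1<\varphi_*$ we have $U>0$ on $(0,\varphi_1)$, $U(\varphi_1)=0$, and $U'<0$ on $[\varphi_1,\varphi_*]$.

An $O(4)$-symmetric Riemannian solution has $g=dx^2/A+x^2\gamma$, with $\gamma$ the unit three-sphere. Let $s$ be the proper radius, $v=d\varphi/ds$ and $H=\sqrt A/x$. Then

$$\varphi_x=\frac{v}{\sqrt A},\qquad v_x=\frac{U'}{\sqrt A}-\frac{3v}{x},\qquad A=1+\frac{x^2E}{3},\qquad E=\frac{v^2}{2}-U, \tag{2}$$

with $\varphi(0)=p\in[\varphi_1,\varphi_*]$ and $v(0)=0$. Note that $E_x=-3v^2/x$. As long as $E$ and $\varphi$ are positive we have $v<0$, because a first zero of $v$ would require $U<0$, hence $v_x<0$.

We say that $p$ *undershoots* if $E$ turns negative while $\varphi>0$, and *overshoots* if $\varphi$ turns negative while $E>0$. Both conditions are open, and $p=\varphi_1$ undershoots. If neither holds, $E$ and $\varphi$ stay positive forever. Then $s\to\infty$, $\varphi$ converges and $dv/ds$ is bounded, so $v\to0$. The limit of $\varphi$ is a critical point with $U\le0$, hence it is $0$. Such a solution is a *bounce*.

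Bounces decay exponentially. Once $\varphi<\varphi_1/2$, we have $A_x=-\frac23x(v^2+U)<0$ and $-\varphi_x\ge\sqrt{2U/A}\ge\text{const}\cdot\varphi$. Then $(x^3v)_x=x^3U'/\sqrt A$ gives the decay of $v$.

On a bounce the Euclidean action is $B=-\frac1{8\pi}\int U\,d\mathrm{vol}$. Integrating the angular Einstein equation $x^3U=2x-\frac{d}{ds}(x^2\sqrt A)$ gives

$$B=\frac\pi2\int_0^\infty\left(1-A^{-1/2}\right)x\,dx>0. \tag{3}$$

Our second assumption is the usual criterion for the vacuum to decay.

**(H2)** The value $p=\varphi_*$ overshoots.

***Boundary conditions and method.***— We work on $\mathcal M=\mathbb R^2\times S^2$, near the Euclidean Schwarzschild metric

$$g_R=f\,d\tau^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\psi^2),\qquad f=1-R/r,\qquad \tau\sim\tau+4\pi R .$$

A smooth solution that is invariant under $O(2)$ acting on $\mathbb R^2$ has the form $N^2d\tau^2+g_3$. Then $-N^2dt^2+g_3$ is a static solution. The invariant fields depend smoothly on the squared radius in $\mathbb R^2$, so it extends smoothly across a bifurcate horizon at $r=R$. We require $g-g_R\to0$ and $\varphi\to0$ at infinity, which fixes the surface gravity to be $1/(2R)$.

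Let $P$ be one of the following sets of $k$ points on the sphere $r=R$:

- the north pole ($k=1$);
- $k\ge2$ equally spaced points on the equator;
- the vertices of a Platonic solid.

Let $\Gamma\subset O(3)$ be the symmetry group of $P$. It is transitive on $P$ and fixes no axial vector. For $k\ge2$ it also fixes no vector. All fields below are invariant under $\mathcal G=O(2)\times\Gamma$.

The stabilizer in $\Gamma$ of $o\in P$ contains a nontrivial rotation and a reflection. Hence the stabilizer $\mathcal G_o\subset O(4)$ fixes no vector and no two-form in $T_o\mathcal M$. Consequently $\mathcal G_o$-invariant fields contain no scalar or vector harmonics of $S^3$ with $\ell=1$.

***Results.***

**Theorem.** *Assume (H1) and (H2). There is a bounce action $B>0$ such that, for each $P$ and every sufficiently large $M$, there is a static, asymptotically flat solution of ADM mass $M$, smooth on and outside a connected nondegenerate horizon, with these properties.*

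*(a) It is $\Gamma$-invariant. Near each point of $P$ it is within $o(1)$ of a bounce, and $\varphi$ decays exponentially with the distance from $P$.*

*(b) It is not spherically symmetric. For $k\ge3$ the isometry group of its static slice is finite.*

*(c) As $M\to\infty$, its horizon area is*

$$A_h=16\pi M^2-4kB+o(1). \tag{4}$$

*One may prescribe $A_h$ instead of $M$.*

By (4), different values of $k$ give non-isometric solutions for large $M$. The number of black holes of mass $M$ therefore tends to infinity with $M$. Relations between bounce actions and area deficits are known for spherical thin walls [15].

Assumption (H2) can be checked by hand. Suppose that $U'<0$ from $\varphi_1$ up to a critical point $\varphi_T$, or up to infinity with $U'$ of polynomial growth. Let $U_m=\max_{[0,\varphi_1]}U$. Then (H2) holds for a suitable $\varphi_*$ if some $\varphi_c$ in this range satisfies

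$$-U(\varphi_c)>U_m\sinh^2\!\left(\sqrt{3/2}\,\varphi_c\right). \tag{5}$$

To see this, let $x_c$ be the radius at which $\varphi=\varphi_c$. In the first case, $x_c\to\infty$ as $p\uparrow\varphi_T$, by continuous dependence. In the second case, (2) gives $|\varphi_x|\le\frac x4\max_{[p-1,p]}|U'|$ until $\varphi=p-1$, and $|\varphi_x|\le\sqrt6/x$ wherever $U\le0$. So $x_c\to\infty$ as $p\to\infty$.

At $x_c$ we have $E\ge-U(\varphi_c)$, and afterwards

$$\frac{dE}{d\varphi}=3H|v|\le\sqrt{6\,(E+3x_c^{-2})(E+U_m)} .$$

For $E$ to fall to zero, the field must travel at least $\sqrt{2/3}\,\operatorname{arsinh}\sqrt{-U(\varphi_c)/U_m}-o(1)$. By (5) this exceeds $\varphi_c$, so the solution overshoots.

**Case $\xi=0$.** Condition (5) reads $-V(\phi_c)>V_m\sinh^2(\sqrt{12\pi}\,\phi_c)$, with $V_m$ the barrier height. The potential of Ref. [4], with its vacuum at the origin, is

$$V=\frac\lambda4\phi^2\left[\phi^2-\frac43(\eta_1+\eta_2)\phi+2\eta_1\eta_2\right],\qquad \eta_1>2\eta_2>0. \tag{6}$$

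For the values $\eta_1=0.5$, $\eta_2=0.1$ used there, take $\phi_c=1/4$. Then $-V(\phi_c)/V_m=125/16$, while $\sinh^2(\sqrt{12\pi}/4)<\sinh^2 1.6<25/4$. The theorem therefore applies for every $\lambda>0$.

For $V=m^2\phi^2-\lambda\phi^4$, take $\phi_c^2=2m^2/\lambda$. Then $-V(\phi_c)/V_m=8$, and (5) holds when $\lambda/m^2$ is large. Real solutions also solve the complex theory, so this proves the black hole part of the conjecture of Ref. [9] in that range.

**Case $\xi\neq0$.** Fix any $\xi$ and any ratio $\eta_2/\eta_1<1/2$ in (6). As $\eta_1\to0$, the function $\eta_1^{-4}U(\sqrt{8\pi}\,\eta_1y)$ converges with its derivatives, on bounded sets of $y$, to the one for $\xi=0$. That limit has nondegenerate critical points and a negative minimum, while the $\sinh$ in (5) tends to zero. So the theorem applies for all small $\eta_1$.

Dividing the metric by $\Omega$ preserves regularity, the mass and the symmetries of the pair $(g,\phi)$. Equation (4) refers to the Einstein-frame area.

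***The approximate solution.***— A bounce may have a radial zero mode. To allow for this we embed it in a forced family. Add a term $\alpha\zeta(x)$ to the equation for $v_x$ in (2), where $\zeta$ is a bump function. The $xx$ component of the Einstein equation $G=T$ still holds, and (1) gives

$$\mathcal E=\alpha Z,\qquad Z=\zeta\left(-\tfrac16xv\,(3ds^2+x^2\gamma),\ \sqrt A\right). \tag{7}$$

The pair $Z$ satisfies (1) in place of $\mathcal E$, also when $\alpha=0$.

**Lemma 1.** *There are a compact interval $J$ of bounce values (possibly a single point), a choice of $\zeta$, and a smooth function $\alpha(p)$ defined near $J$, with these properties.*

*(i) The solutions $b_p=(g_p,\varphi_p)$ with forcing $\alpha(p)$ approach the flat vacuum like $e^{-\sigma_0x}$, uniformly and with all derivatives, for some $\sigma_0>0$.*

*(ii) $\alpha$ vanishes on $J$ and takes both signs in every neighborhood of $J$.*

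*(iii) For $p\in J$, a regular solution of the linearized forced system with $\delta\varphi(0)=0$ and $\delta\alpha\ne0$ does not decay.*

*Proof.* Let $j_2$ be the infimum of the overshooting values, and $j_1$ the supremum of the undershooting values below $j_2$. Then $J=[j_1,j_2]$ consists of bounces, which decay at a uniform exponential rate.

Choose $x_0$ large. By the stable manifold theorem, the data at $x_0$ of small, exponentially decaying solutions of (2) form a smooth curve $v=\Pi(\varphi)$. The decaying linearized solutions are those tangent to it.

Let $\zeta\ge0$ have unit integral and support in a short interval just below $x_0$. Then $\partial_\alpha(\varphi,v)(x_0)$ is close to $(0,1)$. So $D(p,\alpha)=v(x_0)-\Pi(\varphi(x_0))$ has $\partial_\alpha D>0$ near $J\times\{0\}$. Define $\alpha(p)$ by $D=0$. This gives (i), (iii) and $\alpha|_J=0$.

Take a small interval $[p_1,p_2]\supset J$ such that $p_1$ undershoots and $p_2$ overshoots. These properties persist for small $\alpha$. The forcing vanishes beyond $x_0$, so a forced solution that does neither must decay, and then $D=0$. If $\alpha(p)\ge0$ throughout $[p_1,p_2]$, a small negative $\alpha$ would split this interval into two nonempty open sets. This is impossible, and so is $\alpha(p)\le0$ throughout. ∎

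The action is stationary at each bounce, so it has a constant value $B$ on $J$.

Around each $o\in P$ we use normal coordinates for $g_R$, with radius $x$. Let $\vartheta$ be a radial cutoff, equal to $1$ for $x\le\epsilon R$ and to $0$ for $x\ge2\epsilon R$, with $\epsilon$ small and fixed. Set

$$\bar g=g_R+\sum_{o\in P}\vartheta\,(A^{-1}-1)\,dx^2,\qquad \bar\varphi=\sum_{o\in P}\vartheta\,\varphi_p,$$

and place a copy of $Z$ at each $o$.

Fix $\delta\in(\frac12,1)$. Let $\rho\ge1$ be a smooth invariant function comparable to $1+\operatorname{dist}(\cdot,P)$, with $|\nabla\rho|+\rho|\nabla^2\rho|\le C$. Constants $C$ never depend on $p$ or $R$. We use two norms.

- For tensors, $\|h\|_{j,\delta}$ is the supremum of $\rho^\delta$ times the scale-invariant $C^{j,1/2}$ norm on balls of radius a small multiple of $\rho$. The $\tau$ circle is unwrapped where it is shorter than the ball.
- For scalars, $\|\chi\|_j$ is the supremum of $e^{\sigma\rho}$ times the $C^{j,1/2}$ norm on unit balls.

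We take $\sigma>0$ so small that $(\mu^2-\Delta)e^{-\sigma\rho}\ge\frac12\mu^2e^{-\sigma\rho}$, and $2\sigma\rho\le\sigma_0x+C$ on the support of $\vartheta$. Invariant pairs $u=(h,\chi)$ form a space $\mathcal X$ with norm $\|h\|_{2,\delta}+\|\chi\|_2$. The target space $\mathcal Y$ has norm $\|h\|_{0,\delta+2}+\|\chi\|_0$.

Where $\vartheta=1$, the error $\mathcal E(\bar g,\bar\varphi)-\alpha(p)Z$ vanishes if $g_R$ is replaced by the flat metric, or $b_p$ by the vacuum. In normal coordinates $g_R$ differs from the flat metric by $O(x^2/R^2)$. So the error is $O(R^{-2}(1+x^2)e^{-\sigma_0x})$, and the cutoff adds exponentially small terms. Hence

$$\|\mathcal E(\bar g,\bar\varphi)-\alpha(p)Z\|_{\mathcal Y}\le CR^{-2}. \tag{8}$$

***Linear analysis.***— Write $g=\bar g+h$ and $\varphi=\bar\varphi+\chi$. We use DeTurck's method [17] with an extra term, in the spirit of constraint damping [18]:

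$$Y=\beta_{\bar g}(h)-c\,\chi\,d\bar\varphi,\qquad \mathcal F(u)=\left(\mathcal E_1-\nabla_{(i}Y_{j)},\ \ \mathcal E_2+\tfrac c2\langle Y,d\varphi\rangle\right).$$

The constant $c$ is fixed below. The linearization $L$ of $\mathcal F$ at $u=0$ is elliptic. Where $\vartheta=0$ it equals $(\frac12\Delta_L,\ \Delta-\mu^2)$, with $\Delta_L$ the Lichnerowicz Laplacian. By (1),

$$\beta(\mathcal F_1)+\mathcal F_2\,d\varphi=\tfrac12QY,\qquad QX=\nabla^*\nabla X-\mathrm{Ric}(X)+c\,\langle X,d\varphi\rangle\,d\varphi. \tag{9}$$

On a pure gauge perturbation $u=(\pounds_Xg,X\varphi)$ one has $Y=-QX$. The same definitions apply with a bounce as background.

**Lemma 2.** *For large $c$ and all $p\in J$ the following holds on $b_p$. A $\mathcal G_o$-invariant solution of $QX=0$ on $x>0$ that is bounded near $0$ and $O(x^{1-\delta})$ at infinity vanishes.*

*Proof.* The singularity at $0$ is removable. The background is flat up to exponentially small terms, so $X$ is a constant vector plus $O(x^{-2})$. The constant is invariant, hence zero. It therefore suffices to show that

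$$q_c(X)=\int|\nabla X|^2-\mathrm{Ric}(X,X)+c\,v^2X_s^2$$

is positive on nonzero invariant fields of finite Dirichlet energy.

Suppose not. Then there are $c_n\to\infty$, $p_n\to p\in J$ and $X_n$ with $\|\nabla X_n\|_{L^2}=1$ and $q_{c_n}(X_n)\le0$. The Ricci tensor decays exponentially, so Hardy's inequality and Rellich's theorem give a weak limit $X$ with

$$\int\mathrm{Ric}(X,X)\ge1\ge\int|\nabla X|^2 .$$

Since $v\neq0$ for $x>0$, the limit has $X_s=0$. We may thus regard $X$ as an $s$-dependent vector field on $(S^3,\gamma)$, whose connection we call $\hat\nabla$. Applying the identity $\int|\nabla X|^2-\mathrm{Ric}(X,X)=\int\frac12|\pounds_Xg|^2-(\operatorname{div}X)^2$ on $\mathbb R^4$ and then on $S^3$ gives

$$\int|\nabla X|^2-\mathrm{Ric}(X,X)=\int x^3ds\int_{S^3}\left(x^2|\partial_sX|_\gamma^2+|\hat\nabla X|_\gamma^2-2|X|_\gamma^2\right).$$

On vector fields, $\hat\nabla^*\hat\nabla$ has eigenvalues $\ell(\ell+2)-2$ (gradients) and $\ell(\ell+2)-1$ (divergence-free fields), with $\ell\ge1$. As $\ell=1$ is absent, these are at least $6$. The right side is therefore positive, a contradiction. ∎

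**Lemma 3.** *Let $p\in J$. On $b_p$, let $u$ be $\mathcal G_o$-invariant, with $h=O(x^{-\delta})$, $\chi=O(e^{-\sigma x})$ and $\chi(0)=0$. If $Lu=\nu Z$, then $u=0$ and $\nu=0$.*

*Proof.* Derivatives obey the corresponding bounds by elliptic estimates. Since $Z$ satisfies (1), the linearization of (9) gives $QY=0$, so $Y=0$ by Lemma 2. Hence $u$ solves the linearized field equations with source $\nu Z$.

Decompose $u$ into $O(4)$ harmonics. Each component is invariant, obeys the same bounds and has $Y=0$. The standard gauge choices used below [19] are algebraic in $h$ and its first derivatives. Their generators $X$ are $O(x)$ at the origin and $O(x^{1-\delta})$ at infinity. It is enough to show that each component vanishes in such a gauge. It is then pure gauge with $QX=0$, and Lemma 2 applies.

*Radial component.* In the gauge where $x$ is the areal radius, it solves the linearized forced system with $\delta\varphi(0)=0$ and $\delta\alpha=\nu$. Lemma 1(iii) gives $\nu=0$, and uniqueness for the initial value problem makes the component vanish.

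*Tensor harmonics, $\ell\ge2$.* Let primes denote $d/ds$. The amplitude obeys $T''+3HT'=\ell(\ell+2)T/x^2$. It is bounded, so it vanishes at the origin, where the exponents are $\ell$ and $-\ell-2$. It also decays. The maximum principle gives $T=0$.

*Vector harmonics, $\ell\ge2$.* In the gauge $h_{ij}=0$, the $si$ equation is $(\ell-1)(\ell+3)h_{si}=0$.

*Scalar harmonics, $\ell\ge2$.* In longitudinal gauge, the trace-free angular equation gives $h=2\Psi\,(ds^2-x^2\gamma)$. The $si$ and $ss$ equations then give

$$\Psi'+H\Psi=\tfrac12v\chi,\qquad \left[v^2+\frac{2(\ell-1)(\ell+3)}{x^2}\right]\Psi=v\chi'-v'\chi. \tag{10}$$

Eliminating $\chi$, we find that $w=x\Psi$ satisfies

$$\left(\frac{2w'}{xv^2}\right)'=\frac1x\left[1+\frac{2(\ell-1)(\ell+3)}{x^2v^2}\right]w .$$

Now $w\to0$ at the origin because $\Psi$ is bounded. Also $w\to0$ at infinity, because the right side of the second equation in (10) decays exponentially. The maximum principle gives $w=0$, and then $\chi=0$. ∎

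On Schwarzschild, the function $(r-R/2)\cos\theta$ is harmonic. Its gradient $X_0$ therefore satisfies $\nabla^*\nabla X_0=0$, and it tends to a translation at infinity.

**Lemma 4.** *On $(\mathcal M,g_R)$, let $h=O(r^{-\delta})$ be an invariant solution of $\Delta_Lh=0$. Then $h=0$ if $k\ge2$, and $h$ is a multiple of $\nabla X_0$ if $k=1$.*

*Proof.* The one-form $\beta(h)$ decays and satisfies $\nabla^*\nabla\beta(h)=0$, so it vanishes. Thus $h$ solves the linearized vacuum equations. We show that each harmonic component equals $\pounds_Xg_R$, with $X$ smooth, invariant and $O(r^{1-\delta})$. We use the static equations of Ref. [20]. Primes now denote $d/dr$.

*$\ell\ge2$.* The transformation to Regge–Wheeler gauge is algebraic and covariant on $\mathbb R^2$, hence smooth. Odd parity leaves only $h_1$, since $h$ is even under $\tau\to-\tau$, and $(\ell-1)(\ell+2)h_1=0$. Even parity leaves $H_2\,(dr^2/f-f\,d\tau^2)$ and an angular amplitude $K$. Here $K$ is a linear combination of $H_2$ and $H_2'$, and

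$$\left[r(r-R)H_2'\right]'=\left[\ell(\ell+1)+\frac{R^2}{r(r-R)}\right]H_2 .$$

Smoothness gives $H_2(R)=0$, and $H_2$ decays. So $H_2=K=0$.

*$\ell=1$.* This occurs only for $k=1$, with even parity. First remove the $r\theta$ component algebraically. The residual generators $r^2(z\,\nabla\cos\theta-\cos\theta\,\nabla z)$, with $z=z(r)$, shift $K$ by $-2[(r-R)z]'$. So a smooth $z=O(r^{-\delta})$ removes $K$, leaving $(H_0f\,d\tau^2+H_2\,dr^2/f)\cos\theta$. The Hamiltonian constraint is $[(r-R)^2H_2]'=0$, so $H_2=0$ by boundedness. The $r\theta$ equation is then $(\sqrt fH_0/r)'=0$, so $H_0=0$ by decay.

*$\ell=0$.* The linearized Birkhoff theorem and decay give $h=\dot R\,\partial_Rg_R+\pounds_Xg_R$, with $X=z(r)\partial_r$. The orthonormal components $h_{\hat\tau\hat\tau}$ and $h_{\hat r\hat r}$ must be finite and equal at $r=R$. Finiteness forces $z(R)=\dot R$, and their difference is then $2\dot R/R$. So $\dot R=0$ and $X$ is smooth.

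In each case $\beta(h)=0$ gives $\nabla^*\nabla X=0$. The Cartesian components of $X$ then have flat Laplacian $O(r^{-2-\delta})$, so $X$ is a constant vector plus $O(r^{-\delta})$. This constant is $\Gamma$-invariant. For $k\ge2$ it is zero, and for $k=1$ it is removed by subtracting a multiple of $X_0$. The remainder vanishes by the maximum principle. ∎

We assume $k\ge2$ for now and treat $k=1$ at the end.

**Lemma 5.** *For $p$ near $J$ and $R$ large, the map $(u,\nu)\mapsto Lu-\nu Z$ from $\{u\in\mathcal X:\chi(o)=0\}\times\mathbb R$ to $\mathcal Y$ has a uniformly bounded inverse. So does $Q$, on invariant vector fields, from the norm $\|\cdot\|_{2,\delta}$ to $\|\cdot\|_{0,\delta+2}$.*

*Proof.* Let $L_0=(\frac12\nabla^*\nabla,\ \Delta-\mu^2)$ be formed with $g_R$. Balls of radius $d$ in $g_R$ have volume comparable to $d^3\min(d,R)$. On a complete manifold with nonnegative Ricci curvature, the Green function at distance $d$ is at most $C\int_d^\infty d'\,dd'/\mathrm{vol}\,B(d')$ [21]. Here this is at most $Cd^2/\mathrm{vol}\,B(d)$.

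Summing over dyadic shells, and using $0<\delta<1$, shows that the Green potential of $\rho^{-2-\delta}$ is at most $C\rho^{-\delta}$. This potential is a barrier for $|h|$ by Kato's inequality, and $e^{-\sigma\rho}$ is a barrier for $\chi$. Exhaustion and Schauder estimates then show that $L_0:\mathcal X\to\mathcal Y$ has a uniformly bounded inverse.

The difference $L-L_0$ consists of a curvature term $O(R/r^3)\,h$ and an operator of order at most two with coefficients $O(e^{-\sigma_0x})$. For large $\Lambda$, these terms are small in the weighted norms outside the regions $\rho\le\Lambda$ and $R/\Lambda\le\rho\le\Lambda R$. Using local Schauder estimates inside those regions, and enlarging $\Lambda$, we obtain

$$\|u\|_{\mathcal X}\le C\Big(\|Lu\|_{\mathcal Y}+\sup_{\rho\le\Lambda}(|h|+|\chi|)+\sup_{R/\Lambda\le\rho\le\Lambda R}\rho^\delta|h|\Big), \tag{11}$$

with $\Lambda$ independent of $R$. For fixed $R$ the last two terms are compact, and the same estimate holds along the segment from $L_0$ to $L$. So $L$ has index zero. So does the map in the lemma, which adds one unknown and one constraint.

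If the uniform bound failed, there would be $R_n\to\infty$, $p_n\to p\in J$ and $\|u_n\|_{\mathcal X}+|\nu_n|=1$ with $Lu_n-\nu_nZ\to0$. We pass to subsequences.

Near $o$, the pair $(u_n,\nu_n)$ converges locally to a solution as in Lemma 3. So $\nu_n$ and the first supremum in (11) tend to zero.

After rescaling lengths by $R_n^{-1}$, the orthonormal components of $R_n^\delta h_n$ converge locally on $\mathcal M\setminus P$. The limit solves $\Delta_Lh=0$ on the unit Schwarzschild space, with $|h|\le C\operatorname{dist}(\cdot,P)^{-\delta}$. The singularities at $P$ are removable because $\delta<2$. By Lemma 4 the limit is zero, so the second supremum also tends to zero. This contradicts (11).

The argument for $Q$ is the same. It uses Lemma 2 near $o$ and the maximum principle on Schwarzschild. ∎

***Proof of the theorem.***— Write $\mathcal F(u)=\mathcal F(0)+Lu+\mathcal N(u)$. The purely gravitational terms of $\mathcal N$ have the form $h\nabla^2h$, $\nabla h\nabla h$ and $\mathrm{Rm}\,hh$, and are $O(\rho^{-2-2\delta})$. Every other term contains a factor $\chi$ or $\bar\varphi$, or a derivative of one. So on a small ball,

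$$\|\mathcal N(u)-\mathcal N(\tilde u)\|_{\mathcal Y}\le C\,(\|u\|_{\mathcal X}+\|\tilde u\|_{\mathcal X})\,\|u-\tilde u\|_{\mathcal X}.$$

By (8), Lemma 5 and the contraction principle, there is a unique small solution of

$$\mathcal F(u)=(\alpha(p)+\nu)Z,\qquad\chi(o)=0,\qquad\text{and it obeys}\quad\|u\|_{\mathcal X}+|\nu|\le CR^{-2}. \tag{12}$$

It depends continuously on $(p,R)$. To compare values of $R$ in an interval of bounded length, we identify the manifolds by scaling and keep the same function $\rho$.

Define the continuous function

$$\mathsf M(p,R)=\frac1{4\pi}\left(\int_{r=2R}\partial_nN\,dS-\int_{r>2R}UN\,d\mathrm{vol}_{g_3}\right).$$

By (12), $h=O(R^{-2-\delta})$ near $r=2R$, and the second integral is exponentially small. Therefore

$$\mathsf M=R/2+O(R^{-1-\delta}). \tag{13}$$

On the horizon, $h$ changes the area by at most $CR^{-2}\int\rho^{-\delta}dS=O(R^{-\delta})$. Hence

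$$A_h=4\pi R^2-2\pi k\int_0^\infty(1-A^{-1/2})\,x\,dx+O(R^{-\delta}). \tag{14}$$

*Removing the forcing.* By Lemma 1 we can choose $p_\pm$, as close to $J$ as we like, with $\pm\alpha(p_\pm)>0$. Consider the rectangle with $p$ between $p_-$ and $p_+$ and $|R-2M|\le1$. For large $M$, the function $\alpha(p)+\nu$ has opposite signs on one pair of opposite sides. By (13), $\mathsf M-M$ has opposite signs on the other pair. The Poincaré–Miranda theorem gives a common zero. Using (14) instead of (13) prescribes the area.

*Removing the gauge term.* At this zero $\mathcal F(u)=0$. Elliptic regularity makes $u$ smooth, with weighted bounds on all derivatives. By (9), $QY=0$. Here $Q$ is formed with $(g,\varphi)$ and differs by $O(R^{-2})$ in norm from the operator of Lemma 5. So $Y=0$, and therefore $\mathcal E=0$.

*Mass and area.* The solution obeys $\Delta_{g_3}N=-UN$, so $\mathsf M$ is its Komar mass. The metric is static and flat up to $O(r^{-\delta})$ with $\delta>\frac12$, and the matter decays exponentially. Under these conditions the Komar and ADM masses agree [22]. Let $p_\pm$ approach $J$ slowly as $M\to\infty$. Then (12) gives (a), and (3), (13) and (14) give (c).

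*Symmetry.* The scalar curvature of $g_3$ is $|d\varphi|^2+2U$. At the points of $P$ it equals $2U(p)+O(R^{-2})$, which is negative and bounded away from zero. Elsewhere it is $O(e^{-2\sigma\rho})$. Isometries of the slice preserve this function, so they cannot act transitively on the horizon.

These isometries act faithfully on the horizon, which is the boundary of the slice. If there were infinitely many, the horizon would carry a nonzero Killing field preserving this function. Such a field on a two-sphere has closed orbits and exactly two zeros. The orbit of each $o\in P$ stays in a disc of bounded radius about $o$, so that disc contains a zero. For large $R$ the discs are disjoint, which forces $k\le2$. This proves (b).

*One bubble.* For $k=1$ we must also remove the translation mode of Lemma 4. Let

$$S=R^{-1-\delta}\,\hat\vartheta(r/R)\,\nabla X_0,$$

where $\hat\vartheta\ge0$ is a bump function supported in $(2,3)$. The tensor $\nabla X_0$ is symmetric and trace-free, so

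$$\int\langle\beta(S),X_0\rangle=-\int\langle S,\nabla X_0\rangle\ne0. \tag{15}$$

Add a source $\nu'(S,0)$ to (12), and impose $\int\langle h,S\rangle=0$ using $g_R$. In the proof of Lemma 5, the Schwarzschild limit now solves $\frac12\Delta_Lh=\nu'S$. Apply $\beta$ and integrate against $X_0$. There is no boundary term, since $\beta(h)=O(r^{-1-\delta})$. So $\nu'=0$ by (15). Lemma 4 and the new constraint then give $h=0$.

The construction proceeds as before and yields $\mathcal F(u)=\nu'(S,0)$. By (9), $QY=2\nu'\beta(S)$.

Since $X_0$ vanishes at $o$, we have $\|QX_0\|_{0,\delta+2}=O(R^{-1})$. The part of Lemma 5 concerning $Q$ holds unchanged for $k=1$. It gives a solution $X_1=X_0+O(R^{-1}\rho^{-\delta})$ of $QX_1=0$.

The operator $Q$ is symmetric and $Y=O(r^{-1-\delta})$. Integrating against $X_1$ therefore gives $\nu'\int\langle\beta(S),X_1\rangle=0$. This integral is $1+o(1)$ times (15), so $\nu'=0$. The rest of the proof is unchanged. ∎

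***Conclusions.*** In the theory of Ref. [4], a static black hole is not determined by its mass even up to a bounded number of choices, and it need not have any continuous spatial symmetry. One real, neutral field with a quartic potential is enough, and no winding number or gauge field is needed. Each lump of hair lowers the entropy $A_h/4$ at fixed mass by the bounce action, up to $o(1)$. In particular these black holes are heavier than the Schwarzschild hole of the same area, as was observed numerically for the spherical ones.

The proof gives no explicit value for how large $M$ must be for a given $k$, and it does not produce solutions without any spatial isometry. We have not analyzed dynamical stability. Since the lumps are critical bubbles, we expect the solutions to be unstable.

---

[1] W. Israel, Phys. Rev. **164**, 1776 (1967).

[2] R. Ruffini and J. A. Wheeler, Phys. Today **24**(1), 30 (1971).

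[3] D. Sudarsky, Class. Quant. Grav. **12**, 579 (1995); J. D. Bekenstein, Phys. Rev. D **51**, R6608 (1995).

[4] U. Nucamendi and M. Salgado, Phys. Rev. D **68**, 044026 (2003).

[5] A. Corichi, U. Nucamendi and M. Salgado, Phys. Rev. D **73**, 084002 (2006); X. Y. Chew, D.-h. Yeom and J. L. Blázquez-Salcedo, arXiv:2210.01313.

[6] T. Hertog, arXiv:gr-qc/0608075.

[7] O. Bechmann and O. Lechtenfeld, Class. Quant. Grav. **12**, 1473 (1995). For a review see C. Herdeiro and E. Radu, arXiv:1504.08209.

[8] S. A. Ridgway and E. J. Weinberg, arXiv:gr-qc/9504003; C. Herdeiro and E. Radu, arXiv:2006.03522.

[9] B. Kleihaus, J. Kunz, E. Radu and B. Subagyo, arXiv:1306.4616.

[10] C. Herdeiro and E. Radu, arXiv:2302.00016.

[11] V. Briaud, A. Shkerin and S. Sibiryakov, arXiv:2210.08028.

[12] D. S. Gorbunov, D. G. Levkov and V. E. Maslov, arXiv:2608.12469.

[13] S. Coleman and F. De Luccia, Phys. Rev. D **21**, 3305 (1980). The overshoot argument is due to S. Coleman, Phys. Rev. D **15**, 2929 (1977).

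[14] A. R. Brown and E. J. Weinberg, Phys. Rev. D **76**, 064003 (2007); see also A. Masoumi and E. J. Weinberg, arXiv:1207.3717. These papers concern de Sitter horizons. For test fields near black holes see [11, 12].

[15] R. Gregory, I. G. Moss and B. Withers, arXiv:1401.0017.

[16] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986); M. T. Anderson, J. Diff. Geom. **73**, 219 (2006).

[17] D. DeTurck, J. Diff. Geom. **18**, 157 (1983); M. Headrick, S. Kitchen and T. Wiseman, Class. Quant. Grav. **27**, 035002 (2010).

[18] C. Gundlach, G. Calabrese, I. Hinder and J. M. Martín-García, Class. Quant. Grav. **22**, 3767 (2005).

[19] H. Kodama and M. Sasaki, Prog. Theor. Phys. Suppl. **78**, 1 (1984). For the mode equations on a bounce see J. Garriga, X. Montes, M. Sasaki and T. Tanaka, Nucl. Phys. B **513**, 343 (1998).

[20] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957); F. J. Zerilli, Phys. Rev. D **2**, 2141 (1970); K. Martel and E. Poisson, Phys. Rev. D **71**, 104003 (2005).

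[21] P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).

[22] R. Beig, Phys. Lett. A **69**, 153 (1978); P. T. Chruściel, Class. Quant. Grav. **3**, L115 (1986).
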